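\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{Defn}{Definition}

\newcommand{\A}{\mathbb A}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\ml}{\operatorname{ML}}
\newcommand{\SAut}{\operatorname{SAut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\git}{/\!\!/}

\title{On stable flexibility of affine varieties, cones and linear quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over an algebraically closed field of characteristic zero, an affine variety may contain a flexible open subset and yet admit no non-trivial $\Ga$-action. We show that two additional variables always remove this discrepancy: if the smooth locus of a quasi-affine variety $X$ is covered by flexible open subsets, then $X\times\A^2$ is flexible. More generally, a smooth quasi-affine variety is locally stably flexible if and only if it is stably flexible.

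We also prove that $(V/G)\times\A^{n+1}$ is flexible for every $n$-dimensional representation $V$ of a finite group $G$, with an analogue for reductive groups, and that $X\times\A^2$ is flexible for every affine cone $X$ over a smooth projective variety covered by affine spaces. As an application, we determine which cones over smooth projective surfaces are stably rigid and which are stably flexible.

\smallskip
\noindent{\small{\bf Keywords.} Locally nilpotent derivation, cylinder, stably flexible variety, stably rigid variety, affine cone, quotient singularity.}
\end{abstract}

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic zero. Varieties are irreducible and points are closed. The smooth locus of $X$ is written $X_{\reg}$. For regular functions $h,g_1,g_2$ on $X$, we write $X_h$ for the set where $h\neq0$, and $\mathcal V(g_1,g_2)$ for the set of common zeros of $g_1$ and $g_2$. The empty set has infinite codimension.

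A smooth point of a quasi-affine variety $X$ is {\it flexible} if its tangent space is spanned by tangent vectors to orbits of $\Ga$-actions on $X$. The variety is {\it flexible} if all its smooth points are, and {\it stably flexible} if $X\times\A^N$ is flexible for some $N$. In dimension at least two, flexibility is equivalent to infinite transitivity on $X_{\reg}$ of the group $\SAut(X)$ generated by all $\Ga$-actions \cite{AFKKZ,FKZ}.

At the other extreme, let $\ml(X)$ be the Makar-Limanov invariant of an affine variety $X$, that is, the ring of regular functions fixed by $\SAut(X)$. One calls $X$ {\it rigid} if $\ml(X)=k[X]$, and {\it stably rigid} if $\ml(X\times\A^N)=k[X]$ for all $N$.

The behaviour of these properties under multiplication by an affine space is a basic problem in the study of cancellation. Makar-Limanov showed that $\ml(X\times\A^1)=k[X]$ if $X$ is rigid. Building on work of Bandman and Makar-Limanov \cite{BML}, Dubouloz \cite{Du} found a family of rigid smooth affine cubic surfaces $S$ such that $S\times\A^2$ is flexible outside a subset of codimension two. Gaifullin, Pal and Perepechko \cite[Proposition 3.4]{GPP} have recently shown that these fourfolds are flexible. The proofs use an auxiliary surface, Danielewski's fibre product construction and a splitting theorem for vector bundles on surfaces. Another recent result for a particular variety is Poloni's theorem that the cylinder over the Russell cubic is flexible \cite{Po}.

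A local version of the notion is much easier to verify. Kaliman, Kutzschebauch and Truong \cite{KKT} call a smooth variety {\it locally stably flexible} if it is covered by stably flexible quasi-affine open subsets. This leads to the following problem.

\medskip
\noindent{\bf Problem.} Is every locally stably flexible quasi-affine variety stably flexible? Can a stably rigid affine variety contain an open subset of the form $Z\times\A^1$?
\medskip

We do not know of a place where the problem is formally posed, nor of a solution beyond particular families. We answer both questions in all dimensions, and then treat two classes of singular varieties.

\medskip
\noindent{\bf Theorem A.} (Local-global principle, Section \ref{SA})
\begin{enumerate}[\rm(i)]
\item If an affine variety $X$ contains a non-empty open subset isomorphic to $Z\times\A^1$, then $k[X]\not\subseteq\ml(X\times\A^2)$ (Theorem \ref{A1}).
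\item If $X$ is quasi-affine and $X_{\reg}$ is covered by open subsets $U_i$ with $U_i\times\A^n$ flexible, then $X\times\A^{n+2}$ is flexible (Theorem \ref{A2}).
\end{enumerate}

\noindent{\bf Theorem B.} (Cones, Section \ref{SB})

\noindent
Let $Y$ be a smooth projective variety of positive dimension, covered by quasi-affine open subsets $U_i$ with $U_i\times\A^n$ flexible. Let $L$ be any ample line bundle on $Y$ and let $X=\Spec\bigoplus_{m\geq0}H^0(Y,L^m)$. Then $X\times\A^{n+2}$ is flexible (Theorem \ref{B}).

\medskip
\noindent{\bf Theorem C.} (Linear quotients, Section \ref{SC})

\noindent
Let $V$ be an $n$-dimensional representation of a reductive group $G$.
\begin{enumerate}[\rm(i)]
\item Suppose that, outside a closed subset of codimension at least two, the points of $V$ have closed orbits and trivial stabilizers. Then $(V\git G)\times\A^{n+1}$ is flexible at every point lying over such an orbit (Theorem \ref{C1}).
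\item If $G$ is finite, then $(V/G)\times\A^{n+1}$ is flexible, with no condition on $V$ (Theorem \ref{C2}).
\end{enumerate}

In Theorem A(i), and in Theorem B for $n=0$, one additional variable is not enough (Corollary \ref{sharp}).

The earlier results closest to Theorem B are the following. Micha\l ek, Perepechko and S\"u\ss\ \cite{MPS} prove that the cone itself is flexible when the flexible charts are polar with respect to $L$. Arzhantsev, Perepechko and S\"u\ss\ \cite{APS} treat universal torsors over varieties covered by affine spaces. For arbitrary $L$, Arzhantsev, Kaliman and Zaidenberg \cite{AKZ} obtain the weaker property of Gromov ellipticity for punctured cones over uniformly rational varieties. As for Theorem C, the field $k(V)^G$, for finite $G$, is known to be stably isomorphic to the function field of a flexible variety (see \cite{Pop,BKK}). Theorem C is a biregular statement about the quotient itself.

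Section \ref{aux} contains a criterion for stable rigidity in terms of vector bundles (Theorem \ref{crit}). Applications are collected in Section \ref{app}.

\section{Preliminaries}

On an affine variety, we identify $\Ga$-actions with locally nilpotent derivations of the coordinate ring, and regard these as vector fields (see \cite{Fr}).

\subsection{Cylinders}

\begin{Defn}
A {\it cylinder} in a variety $X$ is an open subset $C$ together with an isomorphism $C\cong Z\times\A^1$, where $Z$ is an affine variety. Its {\it fibres} are the curves $\{z\}\times\A^1$. Its {\it direction} at a point is the tangent line to the fibre through that point. If $X$ is quasi-affine, the cylinder is {\it principal} when $C=X_h$ for some $h\in\cO(X)$.
\end{Defn}

The next lemma is standard (cf. \cite{KPZ1}).

\begin{lem}\label{LND}
Let $C$ be a principal cylinder in an affine variety $X$. Then there is a $\Ga$-action on $X$ which fixes $X\setminus C$ pointwise and whose orbits in $C$ are the fibres of $C$.
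\end{lem}
\begin{proof}
Write $A=k[X]$ and $A_h=k[Z][t]$. Being a unit of $k[Z][t]$, the element $h$ lies in $k[Z]$. Hence $h^m\partial/\partial t$ is locally nilpotent for every $m$. As $A$ is finitely generated, this derivation maps $A$ into $hA$ for large $m$.
\end{proof}

\begin{rem}\label{shrink}
Let $C=Z\times\A^1$ be a cylinder in $X$ and let $z\in Z$. By {\it shrinking $C$ around $z$} we mean replacing $Z$ by $Z_\varphi$, where $\varphi\in k[Z]$ and $\varphi(z)\neq0$.
\begin{enumerate}[\rm(i)]
\item A principal cylinder $X_h$ remains principal after shrinking. Indeed, $h^m\varphi\in\cO(X)$ for some $m$, and $h^{m+1}\varphi$ defines the smaller cylinder.
\item If $Z$ is smooth, then every line bundle on $C$ is the pull-back of a line bundle on $Z$. It therefore becomes trivial after a suitable shrinking around $z$.
\end{enumerate}
\end{rem}

\subsection{Flexible points of a product}

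Let $X$ be quasi-affine and let $p:X\times\A^N\to X$ be the projection. For $x\in X_{\reg}$, let
$$\cT^N_x\subseteq T_xX$$
be the span of the vectors $dp(\xi)$, where $\xi$ is tangent, at some point of $\{x\}\times\A^N$, to an orbit of a $\Ga$-action on $X\times\A^N$.

\begin{lem}\label{proj}
For every $u\in\A^N$, the tangent vectors to $\Ga$-orbits at $(x,u)$ span $\cT_x^N\oplus k^N$. In particular, $(x,u)$ is flexible if and only if $\cT_x^N=T_xX$.
\end{lem}
\begin{proof}
The translations of $\A^N$ supply the summand $k^N$. Conjugating an action by a translation carries a tangent vector at $(x,u')$ to one at $(x,u)$ with the same image under $dp$.
\end{proof}

\subsection{Some known results}

\begin{thm}[{\cite[Theorem 0.1]{AFKKZ}, \cite[Theorem 1.11]{FKZ}}]\label{trans}
For a quasi-affine variety $X$ of dimension at least two, the following are equivalent: $X$ is flexible; $\SAut(X)$ is transitive on $X_{\reg}$; $\SAut(X)$ is $m$-transitive on $X_{\reg}$ for every $m$.
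\end{thm}

The following theorem of Flenner, Kaliman and Zaidenberg extends a result of Gromov and Winkelmann on affine spaces.

\begin{thm}[{\cite{FKZ}}]\label{GW}
Let $U$ be a smooth flexible quasi-affine variety of dimension at least two, and let $\Delta\subset U$ be closed of codimension at least two. Then $U\setminus\Delta$ is flexible.
\end{thm}

We shall use these results in the following form.

\begin{lem}\label{span}
Let $U$ be a smooth flexible quasi-affine variety, let $\Delta\subset U$ be closed of codimension at least two, and let $x\in U'=U\setminus\Delta$. Then $T_xU$ is spanned by the directions at $x$ of the principal cylinders in $U'$ which contain $x$.
\end{lem}
\begin{proof}
If $\dim U\leq1$, then $U'=U$ is a point or $\A^1$, and the claim is clear. Let $d=\dim U\geq2$. By Theorem \ref{GW}, there are $\Ga$-actions on $U'$ whose vector fields $\delta_1,\dots,\delta_d$ are linearly independent on a dense open subset.

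Fix $i$ and embed $U'$, equivariantly for the $i$-th action, as an open subset of an affine $\Ga$-variety $U''$ (see \cite[Section 1]{PV}). The ideal of $U''\setminus U'$ is non-zero and stable under $\delta_i$, so it contains a non-zero invariant $f$. Choose $s\in k[U'']$ such that $g=\delta_i(s)$ is a non-zero invariant. By the slice theorem, $C_i=U''_{fg}=U'_{fg}$ is a principal cylinder whose fibres are orbits.

The directions of $C_1,\dots,C_d$ span the tangent space at a general point $x'$. By Theorem \ref{trans}, some automorphism of $U'$ sends $x'$ to $x$. The images of the $C_i$ under it are the required cylinders.
\end{proof}

Finally, we recall Makar-Limanov's theorem (see \cite{CM}; a proof is also given in \cite{Du}).

\begin{thm}\label{ML}
If $X$ is a rigid affine variety, then $\ml(X\times\A^1)=k[X]$.
\end{thm}

\section{Theorem A: The local-global principle}\label{SA}

A cylinder need not come from a $\Ga$-action, because its complement need not be the zero set of one function. The next proposition shows that a complement defined by two functions becomes principal after adding two variables. It takes the place of the passage through a bundle $L\oplus L^{-1}$ in \cite{Du}, which rests on the line bundle construction of \cite{BML}. No normality or splitting hypothesis is needed.

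\begin{prop}\label{key}
Let $X$ be an affine variety, let $g_1,g_2\in k[X]$, and let $C$ be a principal cylinder in $U=X\setminus\mathcal V(g_1,g_2)$. Then $X\times\A^2$ contains a principal cylinder $\widetilde C$ which projects onto $C$, each fibre of $\widetilde C$ being mapped isomorphically onto a fibre of $C$.
\end{prop}
\begin{proof}
Write $C=U_f\cong Z\times\A^1$ with $f\in\cO(U)$. Let $u_1,u_2$ be the coordinates on $\A^2$ and put
$$h=g_1u_1+g_2u_2.$$
The affine variety $(X\times\A^2)_h$ projects into $U$, so $f$ is a regular function on it. Thus $h^mf\in k[X][u_1,u_2]$ for some $m$, and
$$\widetilde C:=(X\times\A^2)_{h^{m+1}f}=(C\times\A^2)_h.$$

The functions $g_1,g_2$ have no common zero on the affine variety $C$. Hence $a_1g_1+a_2g_2=1$ for some $a_1,a_2\in k[C]$. Put $v=-a_2u_1+a_1u_2$. The substitution $(u_1,u_2)\mapsto(h,v)$ has determinant one, so $k[C][u_1,u_2]=k[C][h,v]$. Therefore
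$$\widetilde C\cong C\times\Gm\times\A^1$$
over $C$. Taking as fibres those of the factor $C$ makes $\widetilde C$ a cylinder over $Z\times\Gm\times\A^1$, with the stated properties.
\end{proof}

Up to codimension two, two functions suffice to define the complement of any open set.

\begin{lem}\label{two}
Let $U$ be an open subset of an affine variety $X$ and let $x\in U$. Then there are $g_1,g_2\in k[X]$ such that $X\setminus\mathcal V(g_1,g_2)=U\setminus\Delta$, where $\Delta\subset U$ is closed of codimension at least two and $x\notin\Delta$.
\end{lem}
\begin{proof}
Let $I$ be the ideal of $X\setminus U$. Choose $g_1\in I$ with $g_1(x)\neq0$. The ideal $I$ is not contained in the prime ideal of any irreducible component of $\{g_1=0\}\cap U$. By prime avoidance, some $g_2\in I$ vanishes identically on none of these components. Take $\Delta=\mathcal V(g_1,g_2)\cap U$.
\end{proof}

We can now prove both parts of Theorem A.

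\begin{thm}\label{A1}
Let $C$ be any cylinder in an affine variety $X$. Then there is a $\Ga$-action on $X\times\A^2$ whose general orbits project isomorphically onto fibres of $C$. In particular, $k[X]\not\subseteq\ml(X\times\A^2)$.
\end{thm}
\begin{proof}
Write $C=Z\times\A^1$ and apply Lemma \ref{two} with $U=C$. Since $\dim\Delta<\dim Z$, there is a non-zero $\varphi\in k[Z]$ vanishing on the image of $\Delta$ in $Z$. Then $Z_\varphi\times\A^1$ is a principal cylinder in $C\setminus\Delta=X\setminus\mathcal V(g_1,g_2)$. The result follows from Proposition \ref{key} and Lemma \ref{LND}.
\end{proof}

\begin{thm}\label{A2}
Let $X$ be a quasi-affine variety and let $U\subseteq X_{\reg}$ be an open subset such that $U\times\A^n$ is flexible. Then every point of $U\times\A^{n+2}$ is a flexible point of $X\times\A^{n+2}$.

In particular, a smooth quasi-affine variety is locally stably flexible if and only if it is stably flexible.
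\end{thm}
\begin{proof}
Replacing $X$ and $U$ by their products with $\A^n$, we may assume that $n=0$. Embed $X$ as an open subset of an affine variety $\overline X$, and let $x\in U$. Choose $g_1,g_2\in k[\overline X]$ and $\Delta\subset U$ as in Lemma \ref{two}. By Lemma \ref{span}, there are principal cylinders $C_1,\dots,C_d$ in
$$U\setminus\Delta=\overline X\setminus\mathcal V(g_1,g_2)$$
which contain $x$ and whose directions span $T_xX$.

Proposition \ref{key} lifts each $C_i$ to a principal cylinder $\widetilde C_i$ in $\overline X\times\A^2$. The action which Lemma \ref{LND} attaches to $\widetilde C_i$ fixes every point outside $\widetilde C_i$. As $\widetilde C_i\subseteq X\times\A^2$, it restricts to an action on $X\times\A^2$. Hence the direction of $C_i$ at $x$ lies in $\cT^2_x$. Thus $\cT_x^2=T_xX$, and Lemma \ref{proj} gives the first assertion.

For the second assertion, take a finite covering by stably flexible open subsets. Flexibility is preserved by products with affine spaces, so one value of $n$ serves for all of them. The converse is immediate.
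\end{proof}

\section{Theorem B: Stable flexibility of cones}\label{SB}

Let $Y$ be a smooth projective variety of dimension $d\geq1$ and let $L$ be an ample line bundle on $Y$. The {\it cone} over $(Y,L)$ is $X=\Spec A$, where $A=\bigoplus_{m\geq0}H^0(Y,L^m)$. Let $P$ be the complement of the vertex. The natural map $\rho:P\to Y$ is the principal $\Gm$-bundle associated with $L^{-1}$. If the vertex is a smooth point, then $A$ is a polynomial ring. Otherwise $X_{\reg}=P$.

Theorem A does not apply directly, since the preimage of a chart $\A^d\subset Y$ is $\A^d\times\Gm$, which is not flexible. We first obtain the directions transversal to the rulings of the cone.

\begin{lem}\label{horizontal}
Let $U\subset Y$ be a quasi-affine open subset with $U\times\A^n$ flexible, and let $x\in\rho^{-1}(U)$. Then $d\rho(\cT_x^{n+2})=T_{\rho(x)}Y$.
\end{lem}
\begin{proof}
The ideal of $X\setminus\rho^{-1}(U)$ is generated by homogeneous elements of positive degree. By homogeneous prime avoidance \cite[Lemma 1.5.10]{BH}, the functions $g_1,g_2$ of Lemma \ref{two} can be chosen homogeneous. Then
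$$X\setminus\mathcal V(g_1,g_2)=\rho^{-1}(U\setminus\Delta),$$
where $\Delta\subset U$ is closed of codimension at least two and does not contain $y=\rho(x)$.

Let $C=Z\times\A^1$ be a principal cylinder in $(U\setminus\Delta)\times\A^n$ containing $(y,0)$. By Remark \ref{shrink}, we may shrink $C$, keeping it principal and keeping the point $(y,0)$, so that the $\Gm$-bundle $\rho\times\mathrm{id}$ is trivial over $C$. The preimage of $C$ is then a principal cylinder
$$(Z\times\Gm)\times\A^1\subseteq(X\times\A^n)\setminus\mathcal V(g_1,g_2).$$
It contains $(x,0)$, and its fibres map isomorphically onto those of $C$.

Apply Proposition \ref{key} and Lemma \ref{LND} to this cylinder. They show that $d\rho(\cT_x^{n+2})$ contains the projection to $T_yY$ of the direction of $C$ at $(y,0)$. By Lemma \ref{span}, these projections span $T_yY$.
\end{proof}

The remaining direction comes from the ampleness of $L$.

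\begin{thm}\label{B}
Suppose that $Y$ is covered by quasi-affine open subsets $U_i$ with $U_i\times\A^n$ flexible. Then $X\times\A^{n+2}$ is flexible.
\end{thm}
\begin{proof}
We may assume that $X_{\reg}=P$. Put $N=n+2$, and let $\Gamma$ be the group generated by $\SAut(X\times\A^N)$ and the $\Gm$-action on $X$.

Let $q\in P\times\A^N$. By Lemmas \ref{proj} and \ref{horizontal}, the tangent space at $q$ is spanned by the tangent vectors to the orbits of finitely many one-parameter subgroups $H_1,\dots,H_r$ of $\Gamma$. So the morphism
$$H_1\times\dots\times H_r\to X\times\A^N,\qquad(\gamma_1,\dots,\gamma_r)\mapsto\gamma_1\cdots\gamma_r\,q$$
is dominant, and the orbit $\Gamma q$ contains a dense open set. Any two such orbits meet, so $\Gamma$ is transitive on $P\times\A^N$. Since automorphisms preserve flexible points, it is enough to find one flexible point.

Suppose that there is none. Then $\cT_x^N$ has dimension $d$ for every $x\in P$, and $d\rho$ maps it isomorphically onto $T_{\rho(x)}Y$. By Lemma \ref{proj}, these subspaces are spanned by the values of the regular vector fields
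$$a\mapsto\delta(a)|_{X\times\{0\}}\qquad(a\in A),$$
where $\delta$ runs over the locally nilpotent derivations of $k[X\times\A^N]$. Having constant dimension, they form a subbundle of the tangent bundle of $P$. This subbundle is $\Gm$-invariant, because conjugation by $\Gm$ permutes the $\Ga$-actions.

We have thus obtained an algebraic connection on the principal bundle $\rho$, and hence on $L$. By the residue theorem, a line bundle with a connection has degree zero on every smooth projective curve. This contradicts the ampleness of $L$.
\end{proof}

\section{Auxiliary results on vector bundles}\label{aux}

For a linear quotient we shall not produce a cylinder in the variety itself, but only in a vector bundle over an open subset. This section explains how to transfer such a cylinder to a trivial bundle. We identify a vector bundle with its total space.

\begin{lem}\label{general}
Let $E$ be a vector bundle of rank $r\geq1$ on a variety $U$, generated by a finite-dimensional space $M$ of sections, and let $x\in U$. For a general element of $M^{r+1}$, the closed set where its $r+1$ sections fail to generate $E$ has codimension at least two and does not contain $x$.
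\end{lem}
\begin{proof}
The $r\times(r+1)$ matrices of rank less than $r$ form a subvariety of codimension two. Evaluation of $M$ at each point is surjective, so the degenerate pairs form a closed subset of codimension two in $U\times M^{r+1}$. Its general fibre over $M^{r+1}$ has codimension at least two in $U$. Generation at $x$ is a non-empty open condition.
\end{proof}

\begin{lem}\label{lift}
Let $E$ be a vector bundle of rank $r$ on $U$ and let $\lambda:U\times\A^{r+1}\to E$ be a surjection of vector bundles. Let $C=Z\times\A^1$ be a cylinder in $E$ with $Z$ smooth, and let $z\in Z$. After shrinking $C$ around $z$, we have $\lambda^{-1}(C)\cong C\times\A^1$ over $C$.
\end{lem}
\begin{proof}
The map $\lambda^{-1}(C)\to C$ is a torsor under the pull-back of the line bundle $\ker\lambda$. By Remark \ref{shrink}(ii), we may assume that this pull-back is trivial. A $\Ga$-torsor over an affine variety is trivial.
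\end{proof}

Together with Theorem A, these lemmas characterize stable rigidity.

\begin{thm}\label{crit}
For an affine variety $X$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $X$ is stably rigid.
\item For every vector bundle $E$ on an open subset of $X$, the fibres of every cylinder in $E$ are mapped to points of $X$.
\end{enumerate}
If {\rm(ii)} fails for a bundle of rank $r$, then $k[X]\not\subseteq\ml(X\times\A^{r+3})$.
\end{thm}
\begin{proof}
The general orbits of a non-trivial $\Ga$-action on $X\times\A^N$ are the fibres of a cylinder. So (ii), applied to trivial bundles, implies (i).

Now let $E$ have rank $r$ on $U\subseteq X$, and let $C=Z\times\A^1\subseteq E$ be a cylinder with a fibre which is not mapped to a point. Then the general fibre is not mapped to a point either. If $r=0$, Theorem \ref{A1} applies. Otherwise, Lemma \ref{general} gives a surjection
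$$\lambda:(U\setminus\Delta)\times\A^{r+1}\to E|_{U\setminus\Delta}$$
with $\Delta$ of codimension at least two. The image of $C\cap E|_\Delta$ in $Z$ is not dense. After shrinking $C$ around a general point, we may therefore assume that $Z$ is smooth and that $C\subseteq E|_{U\setminus\Delta}$.

By Lemma \ref{lift}, we obtain a cylinder in $X\times\A^{r+1}$ whose general fibre is not mapped to a point of $X$. It remains to apply Theorem \ref{A1} to $X\times\A^{r+1}$.
\end{proof}

\section{Theorem C: Stable flexibility of linear quotients}\label{SC}

Let $G$ be a reductive group, not necessarily connected, and let $V$ be a representation of $G$ of dimension $n\geq1$. Let $\pi:V\to X=V\git G$ be the quotient map. Denote by $W$ the set of points of $V$ with closed orbit and trivial stabilizer, and put $U=\pi(W)$. By Luna's slice theorem \cite{Lu}, the set $U$ is open in $X_{\reg}$, we have $W=\pi^{-1}(U)$, and $W\to U$ is a principal $G$-bundle in the \'etale topology. In particular, $G$-equivariant vector bundles on $W$ descend to $U$.

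\subsection{Proof of (i) of Theorem C}

Let $G$ act diagonally on $V\times V$. This action commutes with the $\Ga$-action
$$s\cdot(v,w)=(v+sw,\,w).$$
We first construct an invariant family of lines avoiding a given subset of codimension two.

\begin{lem}\label{lines}
Assume that $W\neq\varnothing$. Let $S\subset V$ be a closed $G$-stable subset of codimension at least two, and let $v_0\in V\setminus S$. For general $w_0\in V$, there is $f\in k[V\times V]^G$ such that $\Omega=(V\times V)_f$ has the following properties.
\begin{enumerate}[\rm(i)]
\item $(v_0,w_0)\in\Omega\subseteq(V\setminus S)\times W$, and $\Omega$ is $\Ga$-stable.
\item $\Omega\git G\cong Z\times\A^1$ with $Z$ smooth and affine, and $\Ga$ acts by translation on the second factor.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\overline S$ be the closure of $S$ in $\mathbb P(V\oplus k)$. We have $v_0\notin\overline S$, and the union of the lines joining $v_0$ to $\overline S$ has dimension at most $n-1$. So a general $w_0$ lies in $W\setminus\{0\}$, and the projective closure of $v_0+kw_0$ is disjoint from $\overline S$. Since $\pi(w_0)\in U$ and $\pi(w_0)\neq\pi(0)$, there is $a\in k[V]^G$ with
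$$w_0\in V_a\subseteq W\setminus\{0\}.$$

Let $Q$ be the vector bundle on $V_a$ whose fibre at $w$ is $V/kw$. It is an affine $G$-variety, and the natural map $q:V\times V_a\to Q$ is a $G$-equivariant $\Ga$-torsor. Sending $q(v,w)$ to the projective closure of $v+kw$ defines a morphism from $Q$ to the Grassmannian of lines in $\mathbb P(V\oplus k)$. Hence the points of $Q$ whose lines meet $\overline S$ form a closed $G$-stable subset $\Sigma$. It does not contain $q_0=q(v_0,w_0)$.

All stabilizers in $Q$ are trivial, so all orbits in $Q$ are closed. As $G$ is reductive, there is $f_0\in k[Q]^G$ which vanishes on $\Sigma$ and not at $q_0$. For large $m$, the function
$$f(v,w)=a(w)^m\,f_0(q(v,w))$$
is a $G$-invariant polynomial divisible by $a(w)$. Then $\Omega=q^{-1}(Q_{f_0})$, and (i) follows.

The torsor $q$ is trivial because $Q$ is affine. Thus the derivation $\partial$ of the $\Ga$-action satisfies $\partial\sigma=1$ for some $\sigma\in k[\Omega]$. The Reynolds operator commutes with $\partial$, so we may take $\sigma\in k[\Omega]^G$. The slice theorem gives $\Omega\git G\cong Z\times\A^1$. Finally, $G$ acts on the smooth affine variety $\Omega$ with trivial stabilizers, so $\Omega\git G$ is smooth. Hence $Z$ is smooth.
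\end{proof}

\begin{thm}\label{C1}
Suppose that $V\setminus W$ has codimension at least two in $V$. Then every point of $U\times\A^{n+1}$ is a flexible point of $X\times\A^{n+1}$.
\end{thm}
\begin{proof}
Fix $v_0\in W$ and put $x=\pi(v_0)$. We show that $\cT_x^{n+1}=T_xX$.

\smallskip
\noindent{\bf Step I: Choice of covariants.}
For $v\in W$, the orbit $Gv\cong G$ is closed. As $G$ is reductive, every equivariant morphism $Gv\to V$ extends to an equivariant polynomial map $V\to V$. So the values at $v$ of such maps fill $V$. These maps form a finitely generated $k[V]^G$-module, and hence a finite-dimensional space of them generates the trivial bundle $W\times V$ on $W$.

By Lemma \ref{general}, there are equivariant polynomial maps $F_0,\dots,F_n:V\to V$ such that the $G$-stable open set
$$W'=\{v\in W\mid F_0(v),\dots,F_n(v)\text{ span }V\}$$
contains $v_0$, and $S=V\setminus W'$ has codimension at least two. Define
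$$\Phi:V\times\A^{n+1}\to V\times V,\qquad\Phi(v,t)=\Big(v,\ \sum_{i=0}^nt_iF_i(v)\Big).$$
This map is equivariant for the trivial action of $G$ on $\A^{n+1}$. Over $W'$ it is a surjection of vector bundles. Putting $U'=\pi(W')$, we see that it descends to a surjection
$$\lambda:U'\times\A^{n+1}\to E:=(W'\times V)/G$$
onto a vector bundle of rank $n$ on $U'$.

\smallskip
\noindent{\bf Step II: A principal cylinder.}
Take a general $w_0\in V$, and let $f$ and $\Omega$ be as in Lemma \ref{lines}. Since $\Omega\subseteq W'\times V$, the quotient $C=\Omega\git G=Z\times\A^1$ is a cylinder in $E$. Let $e\in C$ be the image of $(v_0,w_0)$.

The function $h=f\circ\Phi$ is $G$-invariant, so it belongs to $k[X\times\A^{n+1}]$. If $h(v,t)\neq0$, then $v\in W'$. Therefore
$$\lambda^{-1}(C)=(X\times\A^{n+1})_h.$$
By Lemma \ref{lift}, there is $\varphi\in k[Z]$, not vanishing at $e$, such that $\lambda^{-1}(C_\varphi)\cong C_\varphi\times\A^1$ over $C_\varphi$. The set $\lambda^{-1}(C_\varphi)$ is a principal open subset of $(X\times\A^{n+1})_h$, and hence of $X\times\A^{n+1}$. It is thus a principal cylinder, with fibres mapped isomorphically by $\lambda$ onto fibres of $C$.

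\smallskip
\noindent{\bf Step III: Tangent vectors.}
The fibre of this cylinder through a point of $\lambda^{-1}(e)$ projects to $X$ as the curve
$$s\mapsto\pi(v_0+sw_0).$$
By Lemma \ref{LND}, we get $d\pi_{v_0}(w_0)\in\cT_x^{n+1}$. This holds for all $w_0$ in a dense open subset of $V$, and $d\pi_{v_0}$ is surjective. Hence $\cT_x^{n+1}=T_xX$, and Lemma \ref{proj} completes the proof.
\end{proof}

\subsection{Proof of (ii) of Theorem C}

\begin{thm}\label{C2}
Let $V$ be an $n$-dimensional representation of a finite group $G$. Then $(V/G)\times\A^{n+1}$ is flexible. In particular, its automorphism group is infinitely transitive on its smooth locus.
\end{thm}
\begin{proof}
We may assume that $G\subset\mathrm{GL}(V)$. Let $R$ be the normal subgroup generated by the pseudo-reflections in $G$. By the Chevalley--Shephard--Todd theorem, $V/R\cong\A^n$. In suitable coordinates, $G/R$ acts on this space linearly, faithfully and without pseudo-reflections \cite{Pr}. We may therefore assume that $G$ contains no pseudo-reflection.

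Then $V\setminus W$ has codimension at least two. By purity of the branch locus, $\pi$ is \'etale over $X_{\reg}$, so $U=X_{\reg}$. Now apply Theorems \ref{C1} and \ref{trans}.
\end{proof}

\section{Applications}\label{app}

We begin with two consequences for the Makar-Limanov invariant.

\begin{cor}\label{opens}
Let $X$ be an affine variety.
\begin{enumerate}[\rm(i)]
\item If $X$ contains an affine space as an open subset, then $\ml(X\times\A^2)=k$.
\item If $X$ is stably rigid, then so is every affine open subset of $X$.
\end{enumerate}
\end{cor}
\begin{proof}
In (i), Theorem \ref{A2} gives a dense set of flexible points. The differential of an invariant function vanishes at these points, so the function is constant. Part (ii) holds because condition (ii) of Theorem \ref{crit} passes to open subsets.
\end{proof}

Next we classify the cones over surfaces. The answer does not depend on the polarization.

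\begin{thm}\label{surfaces}
Let $X$ be the cone over $(Y,L)$, where $Y$ is a smooth projective surface and $L$ is ample.
\begin{enumerate}[\rm(i)]
\item $X$ is stably flexible if and only if $Y$ is rational. In that case $X\times\A^2$ is flexible.
\item $X$ is stably rigid if and only if $Y$ is not birationally ruled.
\end{enumerate}
\end{thm}
\begin{proof}
(i) A smooth projective rational surface is covered by open subsets isomorphic to $\A^2$ (see \cite{APS}). So Theorem \ref{B} applies with $n=0$. Conversely, if $X\times\A^N$ has a flexible point, then composing finitely many $\Ga$-actions at that point gives a dominant map from an affine space. Then $Y$ is unirational, and hence rational.

(ii) If $Y$ is birationally ruled, it contains a cylinder: a chart $\A^2$ in the rational case, and the complement of a section and finitely many fibres of the ruling otherwise. After shrinking, its preimage in $P$ is a cylinder in $X$, by Remark \ref{shrink}(ii). By Theorem \ref{A1}, $X$ is not stably rigid.

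Suppose that $Y$ is not birationally ruled. Then $Y$ is not uniruled. In particular, $X$ is not an affine space, so $X_{\reg}=P$ and every $\Ga$-action on $X\times\A^N$ preserves $P\times\A^N$. A general orbit is mapped to a point of $Y$, since otherwise $Y$ would be uniruled. Its image in $P$ therefore lies in a fibre $\Gm$ of $\rho$, and so it is a point. Thus the action fixes $k[X]$.
\end{proof}

Kishimoto, Prokhorov and Zaidenberg \cite{KPZ2} proved that the anticanonical cones over smooth del Pezzo surfaces of degree one and two are rigid. Combining this with Theorems \ref{ML} and \ref{surfaces} gives the following.

\begin{cor}\label{sharp}
Let $X$ be the anticanonical cone over a smooth del Pezzo surface of degree one or two, for instance one of the threefolds
$$x^2+y^3+z^6+w^6=0,\qquad x^2+y^4+z^4+w^4=0.$$
Then $\ml(X\times\A^1)=k[X]$, whereas $X\times\A^2$ is flexible.
\end{cor}

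Our last application concerns the variety $X_{d,r}=M_d^{\,r}\git\mathrm{PGL}_d$ of $r$-tuples of $d\times d$ matrices up to simultaneous conjugation. Reichstein \cite{Re} proved transitivity results for its automorphism group when $r\geq d+1$. After multiplication by an affine space, no restriction on $r$ is needed.

\begin{prop}
For all $d,r\geq1$, the variety $X_{d,r}\times\A^{rd^2+1}$ is flexible.
\end{prop}
\begin{proof}
If $d=1$, $r=1$ or $(d,r)=(2,2)$, then $X_{d,r}$ is an affine space. In the other cases, $W$ is the set of tuples with no proper non-zero common invariant subspace, and its image is the smooth locus of $X_{d,r}$ \cite{LP}. The tuples preserving some subspace of dimension $j$, where $0<j<d$, form a set of codimension at least
$$(r-1)j(d-j)\geq(r-1)(d-1)\geq2.$$
So Theorem \ref{C1} applies.
\end{proof}

\begin{rem}
We leave three questions open: whether the number $n+1$ in Theorem C can be replaced by a constant; whether the smooth points of $X\setminus U$ in Theorem \ref{C1}, when there are any, also become flexible; and whether the cone over every smooth projective rational variety is stably flexible.
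\end{rem}

\end{document}
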